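\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.2cm]{geometry}
\usepackage{hyperref}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\IP}{\mathbb P}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\IC}{\mathbb C}
\newcommand{\ko}{\mathcal O}
\newcommand{\kl}{\mathcal L}
\newcommand{\kt}{\mathcal T}
\newcommand{\SU}{\mathrm{SU}}
\DeclareMathOperator{\rk}{rk}

\title{Diffeomorphic Calabi--Yau manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a smooth manifold can underlie arbitrarily many deformation classes of simply connected Calabi--Yau manifolds with full holonomy.

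For every $n\geq 4$ we construct $\lfloor (n+4)/3\rfloor$ diffeomorphic Calabi--Yau $n$-folds, no two of which are deformation equivalent, even as symplectic manifolds. Their deformation classes all meet at one Calabi--Yau variety with canonical singularities.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

By Ehresmann's theorem, deformation equivalent compact complex manifolds are diffeomorphic. For manifolds of general type the converse fails badly. One smooth manifold can underlie arbitrarily many deformation classes, as was shown for surfaces by Manetti \cite{Ma} and for simply connected surfaces by Catanese and Wajnryb \cite{CW}; see also \cite{LW} for complete intersections.

By a \emph{Calabi--Yau manifold} we mean a simply connected projective manifold $X$ of dimension $n$ with trivial canonical bundle and $H^i(\ko_X)=0$ for $0<i<n$. Its Ricci-flat K\"ahler metrics have holonomy $\SU(n)$. Deformation equivalence is generated by smooth proper families of K\"ahler manifolds over connected bases. Let $d(X)$ be the number of deformation classes of Calabi--Yau manifolds diffeomorphic to $X$.

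For K3 surfaces $d(X)=1$. Gross \cite{Gr} found a threefold with $d(X)\geq 2$, and Ruan \cite{Ru} separated its two structures symplectically. All the earlier examples that we know of are threefolds, and their products are not Calabi--Yau in the above sense. This leaves the question of whether $d(X)$ is bounded, or whether the theorems of Manetti and Catanese--Wajnryb have a Calabi--Yau counterpart.

\begin{thmA}
Let $n\geq 4$ and $k=\lfloor (n+1)/3\rfloor$. There are Calabi--Yau manifolds $X_0,\dots,X_k$ of dimension $n$ which are all diffeomorphic, but no two of which, equipped with any K\"ahler forms, are symplectically deformation equivalent. In particular
\[ d(X_0)\geq \left\lfloor \frac{n+4}{3}\right\rfloor, \]
and $d$ is unbounded.
\end{thmA}

The two assertions are Theorem \ref{thm: diffeo} and Theorem \ref{thm: distinct}. As a consequence, the moduli space of metrics with holonomy $\SU(n)$ on a simply connected manifold can have arbitrarily many connected components (Corollary \ref{cor: metrics}).

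The dimension grows with the number of classes, and we make no claim of unboundedness in a fixed dimension. Such a claim would contradict the conjecture that there are only finitely many families of Calabi--Yau manifolds in each dimension.

Gross's threefolds are anticanonical divisors in two deformation equivalent scrolls over $\IP^1$. We take divisors of lower degree in the same two scrolls, and obtain a Fano threefold and a weak Fano threefold which are diffeomorphic. Unlike Calabi--Yau manifolds, these can be multiplied, and the $X_j$ are anticanonical divisors in their products. We identify the smooth manifolds by Kreck's modified surgery, following its application to complete intersections by Kreck and Traving \cite{Kr}. As in \cite{Ru}, the symplectic structures are separated by counting rational curves.

Gross's two families have a common degeneration. This remains true for any number of our families.

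\begin{thmB}
There is a projective variety $X_*$ with canonical singularities and trivial canonical bundle which, for each $j=0,\dots,k$, admits a smoothing whose general fibre is deformation equivalent to $X_j$.
\end{thmB}

This is proved in Section \ref{sect: connecting}.

\section{Two cubic surface fibrations}\label{sect: blocks}

All varieties are complex, and (co)homology has integer coefficients unless stated otherwise. A divisor class and its restrictions are denoted by the same letter. We will use the following form of the Lefschetz theorem.

\begin{thm}[Goresky--MacPherson {\cite[Part II, 1.1]{GM}}]\label{thm: GM}
Let $U$ be a smooth connected variety of dimension $d$ and let $\phi\colon U\to\IP^N$ be a morphism. Assume that, for every $s\geq 0$, the points with $s$-dimensional fibre form a set of dimension at most $d-2s$. Then for a general hyperplane $\Pi$ the pair $(U,\phi^{-1}(\Pi))$ is $(d-1)$-connected.
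\end{thm}

\subsection{Hypersurfaces in scrolls}

We write the deformation between the two scrolls in the toric form used by Coughlan and Pignatelli \cite{CP} and by Rana and Rollenske \cite[Section 3]{RR}. Let $T$ be the toric fivefold with weights
\[
\begin{pmatrix}
t_0&t_1&x_0&x_1&x_2&u_0&u_1\\
1&1&1&0&0&0&0\\
0&0&1&1&1&1&1
\end{pmatrix}
\]
and irrelevant ideal $(t_0,t_1)\cap(x_0,x_1,x_2,u_0,u_1)$. Let $L$ be the class of $t_0$, let $H$ be the class of $x_1$, and put $M=H+L$. For $\lambda\in\IC$ define $F_\lambda\subset T$ by
\begin{equation}\label{eq: scroll}
\lambda x_0=t_1u_0-t_0u_1 .
\end{equation}
For $\lambda\neq0$ this equation determines $x_0$, and $F_\lambda\cong\IP^1\times\IP^3$. For $\lambda=0$ it is solved by $u_i=t_ix_3$ with a new variable $x_3$, and $F_0$ is the scroll with weights
\[
\begin{pmatrix}
t_0&t_1&x_0&x_1&x_2&x_3\\
1&1&1&0&0&-1\\
0&0&1&1&1&1
\end{pmatrix}.
\]
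Since $(1+H+L)(1+H-L)=(1+H)^2$, for every $\lambda$ we have on $F_\lambda$
\begin{equation}\label{eq: ring}
L^2=0,\qquad H^4=0,\qquad H^3L=1,\qquad c(F_\lambda)=(1+L)^2(1+H)^4 .
\end{equation}

The class $M$ is very ample on $F_1$. On $F_0$ it is base-point free and maps $F_0$ onto the cone in $\IP^7$ over the smooth rational normal scroll $S(1,1,2)$. This map contracts the curve
\[ C=\{x_1=x_2=x_3=0\}\cong\IP^1,\qquad L\cdot C=1,\quad H\cdot C=-1, \]
and it embeds $F_0\setminus C$.

We consider divisors of class $3H+L$. By adjunction their anticanonical class is $M$.

\begin{exam}\label{ex: general}
A general member $Y\in|3H+L|$ on $F_1=\IP^1\times\IP^3$ is the blow-up of $\IP^3$ along the intersection of two cubics, which is a curve of genus $10$. It is a Fano threefold with $b_2=2$, $b_3=20$ and
\[ c_1^3=10,\qquad c_1c_2=24,\qquad c_3=-14 . \]
Its only non-zero Hodge numbers $h^{p,q}$ with $p\neq q$ are $h^{2,1}=h^{1,2}=10$.
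\end{exam}

\begin{exam}\label{ex: special}
In an equation of class $3H+L$ on $F_0$, a cubic monomial in $x_0,\dots,x_3$ of degree $a$ in $x_0$ and degree $c$ in $x_3$ has a coefficient of degree $1-a+c$ in $t_0,t_1$. Hence the equation is
\begin{equation}\label{eq: special}
\mu\,x_0^2x_3+x_0\,q(x_1,x_2)+x_0x_3\,g_1+g_3=0 .
\end{equation}
Here $\mu$ is a constant, $q$ is a quadratic form with constant coefficients, and $g_i$ is a form of degree $i$ in $x_1,x_2,x_3$ with coefficients in $\IC[t_0,t_1]$.

The base locus of the linear system is $C$. A general member $Y'$ is smooth off $C$ by Bertini's theorem, and along $C$ because $\mu\neq0$. The normal bundle of $C$ in $F_0$ is $\ko(-1)^{\oplus2}\oplus\ko(-2)$, and along $C$ the differential of \eqref{eq: special} is $\mu$ times the projection to the last summand. Therefore
\[ N_{C/Y'}\cong\ko(-1)^{\oplus2}. \]
\end{exam}

\subsection{The underlying smooth manifold}

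Because $Y'$ is not ample in $F_0$, its topology needs an argument.

\begin{lem}\label{lem: Y'}
The threefold $Y'$ is simply connected and has torsion-free homology, and $H^2(Y')=\IZ H\oplus\IZ L$.
\end{lem}

\begin{proof}
On $U=F_0\setminus C$ the sections $x_1,x_2,t_0x_3,t_1x_3$ of $H$ have no common zero. Since $|M|$ embeds $U$, so does $|3H+L|=|M+2H|$. By Theorem \ref{thm: GM} the inclusion $Y'\setminus C\subset U$ is an isomorphism on $\pi_1$ and $\pi_2$.

The curve $C$ has real codimension $4$ in $Y'$ and $6$ in $F_0$, so removing it changes neither $\pi_1$ nor $\pi_2$. Thus $Y'$ is simply connected and $H_2(Y')\cong H_2(F_0)\cong\IZ^2$. The remaining homology is torsion-free by Poincar\'e duality and the universal coefficient theorem.
\end{proof}

\begin{prop}\label{prop: blocks}
There is an orientation preserving diffeomorphism $Y\to Y'$ which preserves $H$, $L$ and all Chern classes.
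\end{prop}

\begin{proof}
By Wall \cite{Wa} and Jupp \cite{Ju}, a closed, oriented, simply connected smooth $6$-manifold with torsion-free homology is determined up to oriented diffeomorphism by $b_3$ and by the group $H^2$ together with its cubic form, the class $w_2$ and the linear form $p_1$.

By \eqref{eq: ring}, the Chern classes of $Y$ and $Y'$ are the same polynomials in $H$ and $L$, and on both threefolds
\begin{equation}\label{eq: cubic}
(aH+bL)^3=a^2(a+9b).
\end{equation}
So $w_2$, $p_1$ and the Euler number agree, and hence so does $b_3$. By Lemma \ref{lem: Y'} there is an oriented diffeomorphism.

In the bases $H,L$ it induces an integral automorphism of the form \eqref{eq: cubic}. By unique factorisation, such an automorphism sends $a$ to $\pm a$ and fixes $a+9b$. The minus sign would send $b$ to $b+\frac29a$, which is not integral. So the automorphism is the identity.
\end{proof}

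\section{Anticanonical divisors in products}\label{sect: construction}

From now on we fix $n\geq4$ and write
\[ n+1=3k+e,\qquad e\in\{0,1,2\}. \]
For $0\leq j\leq k$ put
\[ Z_j=(Y')^{j}\times Y^{k-j}\times(\IP^1)^e . \]
The group $H^2(Z_j)$ has a basis consisting of the classes $H_i,L_i$ pulled back from the $i$-th threefold and the point classes $h_1,\dots,h_e$ pulled back from the lines. We now write
\[ M=-K_{Z_j}=\sum_{i=1}^k(H_i+L_i)+2\sum_{r=1}^eh_r . \]
The product of the anticanonical maps of the factors, followed by a Segre embedding, is a morphism $\phi_j\colon Z_j\to\IP^N$ with $\phi_j^*\ko(1)=M$.

\begin{defin}
We denote by $X_j\subset Z_j$ the preimage under $\phi_j$ of a general hyperplane.
\end{defin}

The choices involved form an irreducible family, so $X_j$ is well defined up to deformation.

\begin{lem}\label{lem: CY}
The pair $(Z_j,X_j)$ is $n$-connected, and $X_j$ is a Calabi--Yau manifold of dimension $n$.
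\end{lem}

\begin{proof}
By Bertini's theorem and adjunction, $X_j$ is smooth with trivial canonical bundle. An $s$-dimensional fibre of $\phi_j$ is a product of $s$ copies of $C$, and such fibres lie over a set of dimension $n+1-3s$. So Theorem \ref{thm: GM} gives the first claim. In particular $X_j$ is simply connected.

Since $-K_{Z_j}$ is nef and big, Kawamata--Viehweg vanishing gives $H^i(\ko_{Z_j})=0$ for $i>0$. The restriction $H^i(Z_j,\IC)\to H^i(X_j,\IC)$ is an isomorphism of Hodge structures for $i<n$, so $H^i(\ko_{X_j})=0$ for $0<i<n$.
\end{proof}

\begin{rem}\label{rem: psi}
Applying Proposition \ref{prop: blocks} factor by factor gives an oriented diffeomorphism $\psi_j\colon Z_0\to Z_j$ which preserves all Chern classes, and in particular $M$. By adjunction the $X_j$ have the same Chern numbers, and thus the same topological Euler number $\chi$.
\end{rem}

\section{Identifying the smooth manifolds}\label{sect: diffeo}

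The aim of this section is the first half of Theorem A.

\begin{thm}\label{thm: diffeo}
The manifolds $X_0,\dots,X_k$ are diffeomorphic.
\end{thm}

\subsection{Zero sets of sections of a line bundle}

We recall the terminology of \cite{Kr}. Given a fibration $B\to BO$, a \emph{normal $(n-1)$-smoothing} of a manifold $X$ in $B$ is an $n$-connected lift $X\to B$ of the classifying map of the stable normal bundle. If in addition the homotopy groups of the fibre of $B\to BO$ vanish in degrees $\geq n$, then $B$ is the \emph{normal $(n-1)$-type} of $X$.

\begin{thm}[Kreck {\cite[Theorem D]{Kr}}]\label{thm: Kreck}
Let $X$ and $X'$ be closed simply connected smooth manifolds of dimension $2n\geq6$ with the same Euler number and the same normal $(n-1)$-type, admitting bordant normal $(n-1)$-smoothings. If $n$ is even, assume also that $X$ has $S^n\times S^n$ as a connected summand. Then $X$ and $X'$ are diffeomorphic.
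\end{thm}

We use it in the following form. It is a uniqueness statement for taut submanifolds, in the tradition of Freedman \cite{Fr}.

\begin{cor}\label{cor: taut}
Let $Z$ be a closed simply connected smooth manifold of dimension $2n+2\geq 8$, and let $X,X'\subset Z$ be the zero sets of two transverse smooth sections of a complex line bundle $\kl$. Assume that $(Z,X)$ and $(Z,X')$ are $n$-connected and that $\chi(X)=\chi(X')$. If $n$ is even, assume that $X$ has $S^n\times S^n$ as a connected summand. Then $X$ and $X'$ are diffeomorphic.
\end{cor}

\begin{proof}
Let $Z\to BO$ classify the stable bundle $\kl-TZ$. Take its Moore--Postnikov factorisation $Z\to B\to BO$, in which the first map is $n$-connected and the fibre of the second has no homotopy in degrees $\geq n$.

The derivative of a transverse section identifies the stable normal bundle of its zero set with the restriction of $\kl-TZ$. So the composites $X\to Z\to B$ and $X'\to Z\to B$ are normal $(n-1)$-smoothings, and $B$ is the normal $(n-1)$-type of both manifolds.

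Now join the two sections by a transverse section of $\kl$ over $Z\times[0,1]$. Its zero set, mapped to $B$ in the same way, is a bordism between the two smoothings. Theorem \ref{thm: Kreck} applies.
\end{proof}

\subsection{Splitting off a handle in even dimension}

In this subsection $n$ is even, and we abbreviate $X=X_0$ and $Z=Z_0$. Here $X$ is a very ample divisor in $Z$. The homology of $Z$ is torsion-free, and so is that of $X$ by Lemma \ref{lem: CY} and duality. Consider the vanishing lattice
\[ V=\ker\bigl(H_n(X)\to H_n(Z)\bigr). \]
Under Poincar\'e duality, $V$ is the orthogonal complement of the image of $H^n(Z)$ in the unimodular lattice $H^n(X)$. It is non-degenerate by the hard Lefschetz theorem. Its discriminant group is isomorphic to that of $V^\perp$, and is therefore generated by at most $b_n(Z)$ elements.

\begin{lem}\label{lem: rank}
We have $\rk V\geq b_n(Z)+3$.
\end{lem}

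\begin{proof}
We have $b_i(X)=b_i(Z)$ for $i<n$ and $b_n(X)=b_n(Z)+\rk V$. Since $n$ is even, Poincar\'e duality on $X$ and $Z$ gives
\begin{equation}\label{eq: betti}
\chi(X)-\chi(Z)=\rk V-b_n(Z)+b_{n+1}(Z).
\end{equation}
On the other hand, by adjunction,
\[
\chi(X)-\chi(Z)=-\int_Z\frac{c(Z)}{1+M}
=-\int_0^\infty\Bigl(\int_Zc(Z)\exp(-sM)\Bigr)\exp(-s)\,ds .
\]
The inner integral is multiplicative in products. A factor $\IP^1$ contributes $2-2s$. By Example \ref{ex: general} a factor $Y$ contributes $-Q(s)$, where
\[ Q(s)=14+24s-5s^2+\tfrac53s^3,\qquad Q'(s)=5(s-1)^2+19 . \]
In particular $Q>0$ for $s\geq0$. As $k+e$ is odd, we find
\[
\chi(X)-\chi(Z)=2^eI,\qquad I=\int_0^\infty Q(s)^k(s-1)^e\exp(-s)\,ds .
\]

We claim that $I\geq38^k$. The functions $\exp(-s)$, $s\exp(-s)$ and $(s-1)^2\exp(-s)$ are probability densities on $[0,\infty)$, for which $Q$ has mean $38$, $72$ and $146$ respectively. For $e=0$ and $e=2$ the claim thus follows from Jensen's inequality. If $e=1$ then $k\geq2$, and integration by parts followed by Jensen's inequality gives
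\[
I=\int_0^\infty k\,Q^{k-1}Q'\,s\exp(-s)\,ds\geq19k\cdot72^{k-1}\geq38^k .
\]

The Betti numbers of $Z$ add up to $2^e\,26^k$. So \eqref{eq: betti} yields
\[ \rk V-b_n(Z)\geq2^e(38^k-26^k)\geq12 . \qedhere \]
\end{proof}

\begin{lem}\label{lem: indefinite}The lattice $V$ is indefinite.
\end{lem}

\begin{proof}
By Example \ref{ex: general} and the K\"unneth formula, $h^{p,0}(Z)=0$ for $p>0$ and $h^{p,1}(Z)=0$ for $p\geq3$. Hence $V\otimes\IC$ contains $H^{n,0}(X)\neq0$ and $H^{n-1,1}(X)\cong H^1(\kt_X)$. It consists of primitive classes, so by the Hodge--Riemann relations it is enough to prove that $H^1(\kt_X)\neq0$.

Since $H^1(\kt_Z(-X))=H^1(\Omega^n_Z)=0$, every section of $\kt_Z|_X$ extends to $Z$. Vector fields on $Y$ descend to $\IP^3$, so
\[ h^0(\kt_Z|_X)\leq15k+3e<8^k3^e-1\leq h^0(N_{X/Z}), \]
where the middle inequality holds because $3k+e\geq5$. The normal bundle sequence now shows that $H^1(\kt_X)\neq0$.
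\end{proof}

The next argument is the usual way of splitting handles off a complete intersection, compare \cite{LW}.

\begin{prop}\label{prop: handle}
If $n$ is even, then $X_0$ has $S^n\times S^n$ as a connected summand.
\end{prop}

\begin{proof}
The group $H_{n+1}(Z,X)$ surjects onto $V$, and it equals $\pi_{n+1}(Z,X)$ by the relative Hurewicz theorem. Thus every $v\in V$ is represented by a map $S^n\to X$ which is null-homotopic in $Z$. By the Whitney trick we may take this map to be an embedding.

Since $TX\oplus\ko_X(M)\cong TZ|_X$ as smooth bundles, the normal bundle of this sphere is stably trivial. For even $n$, a stably trivial bundle of rank $n$ on $S^n$ has even Euler number, and it is trivial if that number is zero. So $V$ is an even lattice, and its isotropic classes are represented by spheres with trivial normal bundle.

By \cite[Corollary 1.13.5]{Ni}, an even indefinite lattice has a hyperbolic plane as an orthogonal summand if its rank exceeds the minimal number of generators of its discriminant group by at least $3$. By Lemmas \ref{lem: rank} and \ref{lem: indefinite} this applies to $V$.

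We obtain two embedded spheres with trivial normal bundles and intersection number $1$. By the Whitney trick again, we may assume that they meet transversally in exactly one point. A regular neighbourhood of their union is $S^n\times S^n$ with a ball removed.
\end{proof}

\subsection{Proof of Theorem \ref{thm: diffeo}}

Smooth complex line bundles are classified by their first Chern class. So by Remark \ref{rem: psi} both $X_0$ and $\psi_j^{-1}(X_j)$ are zero sets of transverse smooth sections of $\ko_{Z_0}(M)$, and they have the same Euler number. The other hypotheses of Corollary \ref{cor: taut} are provided by Lemma \ref{lem: CY} and Proposition \ref{prop: handle}. \qed

\section{Separating the deformation classes}\label{sect: separating}

By Lemma \ref{lem: CY} we may identify $H^2(X_j)$ with $H^2(Z_j)$, and $H_2(X_j)$ with $H_2(Z_j)$. We will recover $j$ from the rational curves on which $M$ has degree zero. On $X_j$ the class $M$ is no longer a Chern class, so we first show that the topology determines it up to a scalar.

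\subsection{The intersection form}

\begin{prop}\label{prop: M}
Every diffeomorphism $X_j\to X_{j'}$ preserves the line $\IQ M$ in the second rational cohomology.
\end{prop}

\begin{proof}
Let $D=\sum(a_iH_i+b_iL_i)+\sum c_rh_r$. By \eqref{eq: cubic}, the number $\int_{Z_j}D^{n+1}$ is a non-zero constant multiple of
\[ \Phi=\prod_{i=1}^ka_i^2(a_i+9b_i)\prod_{r=1}^ec_r . \]
Therefore $\int_{X_j}D^n=\int_{Z_j}D^nM$ is a non-zero constant multiple of the derivative $\partial_M\Phi$.

Put $\rho=2k+e\geq4$ and introduce coordinates $y_1,\dots,y_\rho$ by
\[
y_i=\frac{a_i}2,\qquad y_{k+i}=\frac{a_i+9b_i}{10},\qquad y_{2k+r}=\frac{c_r}2 .
\]
The first $k$ coordinates of $M$ equal $\frac12$ and the others equal $1$. Logarithmic differentiation gives $\partial_M\Phi=\Phi\sum_s y_s^{-1}$. So, up to a constant and for every $j$, the intersection form of $X_j$ is
\[ y_1\cdots y_k\cdot\Psi,\qquad \Psi=\sum_{s=1}^\rho\ \prod_{t\neq s}y_t . \]

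A diffeomorphism induces a linear map $g$ which preserves this form up to sign. The polynomial $\Psi$ has degree $\rho-1\geq3$. It is irreducible, because it is linear in $y_1$ with coprime coefficients. Hence $g$ preserves $\Psi$ up to a scalar and permutes the first $k$ coordinate hyperplanes.

Consider a point of $\IP^{\rho-1}$ with exactly $z$ vanishing coordinates. If $z=0$ then $\Psi$ has multiplicity at most $1$ there, because $\sum y_s^{-1}$ has no critical points. If $z\geq1$ then the multiplicity is $z-1$. As $\rho\geq4$, the points of multiplicity $\rho-2$ are exactly the coordinate points.

It follows that $g$ is a permutation matrix times a diagonal matrix. Since $\Psi$ is symmetric and is preserved up to a scalar, the diagonal matrix is scalar. The permutation preserves the set $\{1,\dots,k\}$, so it fixes $M$.
\end{proof}

\subsection{Rational curves of degree zero}

We use the following standard properties of genus zero Gromov--Witten invariants, see \cite{FO,LT,Si}.
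\begin{enumerate}
\item They are natural under diffeomorphisms and constant along paths of symplectic forms.
\item On a projective manifold they vanish for a class which contains no stable map.
\item If all stable maps in a class are unobstructed, then the virtual class is the fundamental class of the moduli space.
\end{enumerate}

\begin{defin}
Let $\omega$ be a symplectic form on the smooth manifold $X_j$. We denote by $\nu(\omega)$ the rank of the subgroup of $H_2(X_j)$ generated by all classes $\beta$ with $M\cdot\beta=0$ for which some genus zero Gromov--Witten invariant of $\omega$ is non-zero.
\end{defin}

By Proposition \ref{prop: M} and property (1), the number $\nu$ is invariant under diffeomorphisms and under deformations of $\omega$. Moreover $\nu(-\omega)=\nu(\omega)$, because reversing an almost complex structure only replaces $\beta$ by $-\beta$ and changes the invariants by signs.

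\begin{thm}\label{thm: distinct}
If $\omega$ is a K\"ahler form on $X_j$, then $\nu(\omega)=j$.
\end{thm}

\begin{proof}
For $1\leq i\leq j$ let $\gamma_i$ be the class of the curve $C$ in the $i$-th factor. These classes are linearly independent. A stable map whose class $\beta$ satisfies $M\cdot\beta=0$ is contracted by $\phi_j$. Its image lies in a product of copies of $C$, so $\beta$ is a combination of the $\gamma_i$. By property (2) we get $\nu(\omega)\leq j$.

It remains to find a non-zero invariant in each class $\gamma_i$. Write $Z_j=Y'\times P$, where $Y'$ is the $i$-th factor, so that $\dim P=n-2$. An unmarked stable map to $Z_j$ of class $\gamma_i$ has constant projection to $P$. In $Y'$ it is contracted by the anticanonical map and has degree one with respect to $L$. It is therefore an isomorphism onto a curve $C\times\{z\}$.

Since $M$ is trivial on $C$, the equation of $X_j$ restricts on $C\times P$ to the pullback of a general member of a base-point free subsystem of $|-K_P|$. Hence, as schemes,
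\[ X_j\cap(C\times P)=C\times W, \]
where $W\subset P$ is non-empty and smooth of dimension $n-3$.

For $z\in W$, the normal bundle of $C\times\{z\}$ in $X_j$ is the kernel of the differential
\[ \ko(-1)^{\oplus2}\oplus(T_zP\otimes\ko)\longrightarrow\ko \]
of the equation of $X_j$. This map is already surjective on the second summand, because $W$ is smooth. So the normal bundle is $\ko(-1)^{\oplus2}\oplus\ko^{\oplus(n-3)}$, which has no first cohomology.

Thus the moduli space of one-pointed stable maps of class $\gamma_i$ is unobstructed and equal to $C\times W$, and the evaluation map is the inclusion. By property (3),
\[ \langle\omega^{n-2}\rangle_{0,1,\gamma_i}=\int_{C\times W}\omega^{n-2}>0 . \qedhere \]
\end{proof}

\subsection{Proof of Theorem A}

The $X_j$ are Calabi--Yau manifolds by Lemma \ref{lem: CY} and are diffeomorphic by Theorem \ref{thm: diffeo}. By Theorem \ref{thm: distinct}, no two of them are symplectically deformation equivalent.

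In a smooth proper family of K\"ahler manifolds, the K\"ahler forms can be chosen to vary smoothly, locally on the base, and the K\"ahler forms on each fibre form a convex set. So deformation equivalence implies symplectic deformation equivalence, and $d(X_0)\geq k+1$. \qed

\begin{cor}\label{cor: metrics}
Give the space of Riemannian metrics with holonomy $\SU(n)$ on $X_0$ the $C^\infty$-topology. Its quotient by the diffeomorphism group has at least $k+1$ connected components.
\end{cor}

\begin{proof}
For such a metric $g$ the parallel $2$-forms are the multiples of a K\"ahler form $\omega_g$, which is well defined up to sign. They form the kernel of the elliptic operator $\nabla^*\nabla$. This kernel has constant dimension, so it varies continuously with $g$.

Hence $g\mapsto\nu(\omega_g)$ is a locally constant function, and it is invariant under diffeomorphisms. By Yau's theorem \cite{Ya}, together with Theorems \ref{thm: diffeo} and \ref{thm: distinct}, it takes each of the values $0,\dots,k$.
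\end{proof}

\section{Connecting the families}\label{sect: connecting}

\subsection{A common degeneration of $Y$ and $Y'$}

As in \cite{Gr} and \cite[Section 3]{RR}, the general and the special family meet where the constant coefficient $\mu$ vanishes. Let $Y_*\subset F_0$ be given by a general equation $G=0$ of the form \eqref{eq: special} with $\mu=0$.

\begin{lem}\label{lem: Y*}
The threefold $Y_*$ has Gorenstein canonical singularities. It has two smoothings inside $T$, with general fibres as in Example \ref{ex: general} and Example \ref{ex: special} respectively.
\end{lem}

\begin{proof}
The subsystem $\mu=0$ still has base locus $C$, so $Y_*$ is smooth off $C$. Near $C$ we set $x_0=1$. Since $q$ is non-degenerate, the Morse lemma with parameters brings $G$ into the form $v_1v_2+g(x_3,t)$, where $t$ is a local coordinate on $C$. The singular locus is contained in a curve, so $g$ is not identically zero. This is a compound Du Val singularity, and hence it is canonical \cite{Re}.

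For a general equation $G'$ of the form \eqref{eq: special}, the pencil $G+\lambda G'$ in $F_0$ is a smoothing to threefolds as in Example \ref{ex: special}.

For the other smoothing, note that every monomial of $G$ has degree $a\leq1$ in $x_0$. If it has degree $c$ in $x_3$, then its degree in $t_0,t_1$ is $1-a+c\geq c$. So it can be rewritten without $x_3$ by means of $u_i=t_ix_3$. This lifts $G$ to an equation $\tilde G$ on $T$.

Let $G''$ be a general equation of class $3H+L$ in $t_0,t_1,x_1,x_2,u_0,u_1$. Then \eqref{eq: scroll} and $\tilde G+\lambda G''=0$ define a family with fibre $Y_*$ over $\lambda=0$. Its fibre over $\lambda=1$ is a general divisor of class $3H+L$ in $\IP^1\times\IP^3$. Hence its general fibre is a smooth threefold as in Example \ref{ex: general}.
\end{proof}

\subsection{Proof of Theorem B}

The variety
\[ Z_*=Y_*^k\times(\IP^1)^e\subset T^k\times(\IP^1)^e \]
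is Gorenstein with canonical singularities, and $-K_{Z_*}=M$. The class $M$ is base-point free on $T^k\times(\IP^1)^e$. Let $X_*\subset Z_*$ be the zero set of a general section $\sigma$ of it. Then $X_*$ has canonical singularities by \cite[Theorem 1.13]{Re} and trivial canonical bundle by adjunction.

Now fix $j$. By Lemma \ref{lem: Y*} we can smooth the first $j$ threefold factors as in Example \ref{ex: special} and the other $k-j$ as in Example \ref{ex: general}, all with the same parameter $\lambda$. In the resulting family we take the zero set of $\sigma+\lambda\sigma'$, for a second general section $\sigma'$ of $M$.

Near $\lambda=0$ this is a flat family of complete intersections with central fibre $X_*$. The sections of $H+L$ on $T$ restrict onto all its sections on $F_0$ and on $F_1$. So the fibre over $\lambda=1$ is a manifold $X_j$ as defined in Section \ref{sect: construction}. Therefore all but finitely many fibres are smooth and deformation equivalent to $X_j$. Finally, $X_*$ is normal and is a limit of connected varieties, so it is irreducible. \qed

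\end{document}
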